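\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sig}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}

\title{Intrinsically Universal Signal Machines:\\
Two Extra Speeds, and a Single Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Signal machines are a continuous counterpart of cellular automata in which
labelled points move on the real line and are rewritten when they meet. For
every finite set $S$ of speeds, Becker et al.\ built a machine that simulates
all the machines with speeds in $S$. It uses many auxiliary speeds. They
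observed that no single machine can simulate all the others in their sense, and
suggested that an approximate notion might allow it.

We prove that, for their notion of simulation, two auxiliary speeds are enough
for every $S$, and that at least one is needed when $|S|=3$.

We then allow an arbitrarily small error on positions and dates, while keeping
all signals, all collisions and their causal order. One machine with four
rational speeds simulates in this sense every rational machine on every
configuration, and every machine on every rational configuration. The two
restrictions cannot both be dropped: the machines with speeds in a field $K$
have a common simulator on all configurations if and only if $K$ is finitely
generated.
\end{abstract}

\noindent\textbf{Key-Words.} Abstract geometrical computation; Intrinsic
universality; Number of speeds; Signal machine; Simulation.

\section{Introduction}

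Cellular automata are often designed in terms of signals that travel, meet and
give birth to other signals. \emph{Signal machines} keep this picture and
discard the lattice \cite{DL08}. Space is the real line and time is continuous.
Each signal has a label from a finite set, and the label fixes its speed. A
finite table says which labels leave a point where several signals meet. A run
is thus a planar drawing made of line segments, whose collisions may accumulate
in finite time. As a model of computation, signal machines correspond to the
linear Blum--Shub--Smale model \cite{DL07}.

A member of a class of systems is \emph{intrinsically universal} when it
reproduces the dynamics of all the members, and not only the functions they
compute. There are such members among cellular automata \cite{AC87} and among
tile assembly systems \cite{Doty12}. For signal machines the question was
studied by Becker, Besson, Durand-Lose, Emmanuel, Foroughmand-Araabi, Goliaei
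and Heydarshahi \cite{AGC10}. For each finite set $S$ of speeds they construct
an \emph{$S$-universal} machine, which simulates all the machines with speeds in
$S$. As far as we know, this result has not been improved.

It leaves two questions. The first is the cost in speeds, a natural measure of
the size of a signal machine \cite{AGC8,DL13}. The auxiliary speeds of
\cite{AGC10} are indexed by up to three elements of $S$, and one would like to
use none at all. The second, raised in the conclusion of \cite{AGC10}, is
whether the family can be replaced by one machine under an approximate notion
of simulation.

For the first question we keep the definitions of \cite{AGC10}. We give an
$S$-universal machine with $|S|+2$ speeds, and we show that $|S|$ speeds are
not enough when $|S|=3$ (Theorem~\ref{th:exact}). We do not determine the exact
minimum, which lies between $|S|$ and $|S|+2$.

For the second question we keep the local encoding and the local decoding of
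\cite{AGC10}, and allow small errors on positions and dates. A single machine
with four rational speeds then simulates all rational machines on all
configurations, and all machines on all rational configurations. No machine
simulates all machines on all configurations, and we characterise the fields of
speeds that have a common simulator (Theorem~\ref{th:single}).

Both results come from one construction. Every simulated signal is escorted by
a small computer, called an \emph{agent}. The agent stays only approximately on
the signal, but knows its line exactly. Neighbouring agents talk through one
signal that goes back and forth between them, and they shrink when they get
close. Between two converging agents this signal could make infinitely many
trips before they meet. So there is time for any finite conversation, and the
agents can find by calculation which signals enter a collision. This replaces
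the geometrical tests for which \cite{AGC10} needs special speeds. One agent
then absorbs the others, goes through the collision, and splits.

Several ideas are borrowed. Main signals, shrinking before a collision, and
testing that a collision is isolated come from \cite{AGC10}. Registers encoded
as distances come from \cite{DL07}, and speeding up a computation by shrinking
it comes from \cite{DL09}. Structures that compute on real parameters and pass
them to smaller copies of themselves are used in \cite{AGC11}. The obstruction
for fields is akin to the lack of a universal machine in the linear
Blum--Shub--Smale model with arbitrary constants, see \cite{MM97}.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:enc}
describes the agents. Section~\ref{sec:res} explains how a collision is resolved
once its inputs are known. Section~\ref{sec:prep} explains how they are found,
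and proves the construction correct. Section~\ref{sec:lim} proves the
impossibility results. The theorems are stated in Section~\ref{sec:conc}.

\section{Definitions}\label{sec:def}

\begin{definition}
A \emph{signal machine} has a finite set of \emph{meta-signals}, or
\emph{labels}, each with a real \emph{speed}. For each set $I$ of at least two
labels of distinct speeds it has one \emph{rule} $I\to O$, where $O$ is a set of
labels of distinct speeds. A \emph{configuration} maps each point of $\R$ to a
label, a rule or the void symbol $\oslash$, and has finite support.
\end{definition}

Signals move at the speed of their label. When several meet, a \emph{collision}
replaces them according to the rule for their labels. A rule in the initial
configuration emits its output. This defines a \emph{space-time diagram} up to
its \emph{lifetime}, which is the limit of the collision dates if there are
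infinitely many, and $+\infty$ otherwise.

A \emph{signal} is a segment of the diagram that starts at an initial point or
at a collision and ends at the next collision, if any. Its \emph{line} is the
line that contains it. Two signals are \emph{adjacent} if nothing lies between
them. They then remain adjacent until one of them ends. A machine is
\emph{rational} if its speeds are rational, and a configuration is rational if
its support is.

A \emph{change of frame} replaces each speed $v$ by $\lambda v+\lambda'$, with
$\lambda>0$. It transforms diagrams by the map
$(x,t)\mapsto(x+\lambda't/\lambda,\,t/\lambda)$, see \cite[Lemma~1]{AGC8}.

\subsection{Simulations among Signal Machines}

The encoding and the decoding are those of \cite{AGC10}. Let $\A$ and $\U$ be
signal machines.

A \emph{representation function} assigns to each label and each rule of $\A$ a
configuration of $\U$ with support in $[-1,1]$. Let $a$ be a configuration of
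$\A$. For $x$ in its support, let $d_a(x)$ be the distance from $x$ to the rest
of the support, or $1$ if there is no other point. The \emph{encoding} of $a$ is
the union of the representations of the $a(x)$, each scaled by $d_a(x)/3$ and
translated by $x$.

A \emph{local function} assigns a value to each non-void point of a
configuration of $\U$. The value depends only on the symbol at that point and on
the $N$ nearest non-void symbols on each side, for some fixed $N$. It does not
depend on distances. Void points are decoded as void.

\begin{definition}[Simulation \cite{AGC10}]\label{def:exact}
$\U$ \emph{simulates} $\A$ if there are a representation function and a local
function with the following property. For every configuration $a$ and every date
$t$ before the lifetime of its diagram, the diagram of $\U$ on the encoding of
$a$ is defined at $t$, and decodes to the configuration of $\A$ at $t$. The
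machine $\U$ is \emph{$S$-universal} if it simulates every machine with speeds
in $S$.
\end{definition}

Simulation is preserved when the same change of frame is applied to both
machines. As noted in \cite{AGC10}, it forces $\U$ to have all the speeds of
$\A$. The next definition removes this constraint.

\begin{definition}[Approximate simulation]\label{def:approx}
$\U$ \emph{approximately simulates} $\A$ on a class of configurations if, after
a change of frame applied to $\A$, the following holds. For every $\eps>0$ there
are a representation function and a local function, whose values are words of
labels of $\A$, such that for every $a$ in the class, with $d=\max_x d_a(x)$:
\begin{enumerate}
\item the diagram of $\U$ on the encoding of $a$ lives at least as long as the
diagram of $a$;
\item each collision $c$ of the latter, of date $t(c)$, can be given a date
$\tilde t(c)\in[t(c),t(c)+\eps d]$, with $\tilde t(c)<t(c')$ whenever a signal
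goes from $c$ to $c'$;
\item at each date before the lifetime, the decoded letters are the labels of
exactly those signals that have begun and not ended according to the dates
$\tilde t$, in their left-to-right order. Each letter is decoded within
$\eps d$ of the line of its signal.
\end{enumerate}
\end{definition}

So every signal and every collision is reproduced, however fine the diagram
becomes. Proposition~\ref{pr:dates} shows that the error on dates cannot be
avoided.

\subsection{Conventions}

We use four absolute constants. The constant $C$ is given by
Lemma~\ref{lem:fast}. We take $\tau=1000\,C$ and $\Lambda=10^4\tau$. Finally
$\sigma=1/(2^{\kappa+1}+1)$, with $\kappa$ so large that $\sigma\tau<10^{-4}$.

Fix a finite set $S$ with $\{0,\sigma\}\subseteq S\subseteq[0,\sigma]$, and let
$K=\Q(S)$. We build a machine $\U_S$ whose set of speeds is $S\cup\{-1,1\}$. The
machine $\A$ to be simulated has its speeds in $S$ (\emph{exact mode}) or in
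$K\cap[0,\sigma]$ (\emph{approximate mode}).

We may assume that no rule of $\A$ has an empty output. Indeed, add a
\emph{blank} label with any speed of $\A$, and emit it in place of each empty
output. A blank vanishes at its first collision and has no effect on the other
signals. Blanks are parallel, so each one adds at most one collision. The
lifetime is unchanged, and the decoding can erase the blanks.

The machine $\U_S$ is described by finitely many \emph{elementary signals}. Its
labels are the non-empty sets of elementary signals of equal speed, so
elementary signals can be superposed. They cross each other unchanged unless we
say otherwise. A \emph{mark} is an elementary signal of speed $0$.

\section{Encoding of Signals and Signal Machines}\label{sec:enc}

\subsection{Computing in Bounded Time}

For $s\in S\setminus\{0\}$ put $\mu_s=2s/(1-s)$. These numbers generate $K$, and
$\mu:=\mu_\sigma=2^{-\kappa}$.

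A \emph{tape} of length $e$ is delimited by two marks, the \emph{origin} at $0$
and the \emph{end} at $e$. A \emph{register} is a mark on the tape, and its
value is its position. A \emph{head} of speed $\pm1$ carries a finite state. It
compares registers by the order in which it meets them. In the four
constructions below it leaves the origin at date $0$. The first three act at
once on all the marks of some selected types.
\begin{description}
\item[(H$_s$)] The head turns each selected mark $y$ into a signal of speed
$-1$, which bounces on the origin and then follows $x=t-2y$. This signal becomes
a mark again when it meets a signal of speed $s$ sent from the origin at date
$0$. The effect is $y\mapsto\mu_sy$. The head bounces on the end and on the
origin, and deletes the signal of speed $s$.
\item[(R)] The same signals are stopped instead by the head, which has bounced
on the end and follows $x=2e-t$. The effect is $y\mapsto e-y$.
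\item[(M)] A signal of speed $\sigma$ sent from the origin at date $0$ turns
each selected mark $y$ into a signal of speed $1$. The returning head stops
these signals and deletes the one of speed $\sigma$. For $y\le\mu e/(1+\mu)$ the
effect is $y\mapsto e-y/\mu$.
\item[(E)] The head makes $\mu^{-2}$ round trips between $0$ and $e$. It then
catches a signal of speed $\sigma$ sent from the origin at date $0$, and turns
it into a mark. This mark is at $e/\mu$.
\end{description}
The first three constructions take time at most $3e$, and the last one at most
$3e/\mu^2$.

A \emph{program} has finitely many registers. It can copy, compare and add
values, subtract a value from a larger one, and multiply a value by some
$\mu_s$. It can also \emph{print} a mark of a given type at the position held in
a register.

\begin{lemma}\label{lem:fast}
There is an absolute constant $C\ge1$ such that every program can be run by
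finitely many elementary signals with speeds in $S\cup\{-1,1\}$, in the
following way. Suppose that it halts on a tape of length $\ell$ and uses only
values at most $0.9\,\ell$. Then the run stays inside the tape, lasts at most
$C\ell$, and ends with the printed marks in place. The number of signals present
never exceeds the number of printed marks by more than a constant depending on
the program.
\end{lemma}

\begin{proof}
The difference $x-y$ is obtained by (R), with $x$ as the end. The sum is
$x+y=e-((e-x)-y)$. So on a tape of length $e$ each instruction takes time
$O(e)$, with an absolute constant.

Before each instruction, apply (H$_\sigma$) to the end, the registers and the
printed marks. The $j$-th instruction is then executed on a copy of the tape of
length $e_j=\mu^j\ell$. Permanent marks are left at $e_0$ and $e_1$.

When the program halts, the reductions are undone one by one. If the current end
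is $e_j$ with $j\ge2$, construct $e_{j-1}$ by (E). If it is $e_1$, which is seen
from the permanent mark, use $e_0$. Then apply (M) and (R) on the tape of length
$e_{j-1}$. Together they map $y$ to $y/\mu$. They are applicable because
$y\le0.9\,e_j\le\mu e_{j-1}/(1+\mu)$. Level $j$ costs $O(e_{j-1})$, plus at most
$3e_{j-2}$ for (E) when $j\ge2$. The sum over $j$ is $O(\ell)$.
\end{proof}

\subsection{Exact Numbers}\label{sub:num}

A program can halve a value, by multiplying it by $\mu$ and doubling it
$\kappa-1$ times. So it can store a counter of value $m$ as $2^{-m}$ times a
unit length. Two counters simulate a Turing machine \cite{Min67}. Hence one fixed
program can keep an unbounded discrete memory, and can interpret an algorithm
stored in that memory. The machine $\U_S$ runs this fixed program. The stored
algorithm contains the labels, speeds and rules of $\A$.

A \emph{number} is a product $c\rho$, where $\rho$ is the value of a register and
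$c\in K$. The coefficient $c$ is kept in the discrete memory as a quotient of
integer polynomials in the $\mu_s$. To add two numbers, bring them to a common
denominator, and evaluate the numerator after multiplying it by a small enough
power of $2$. The sign of a coefficient is found by evaluating its two
polynomials on the unit in the same way.

Thus numbers of any size can be added, compared and multiplied by elements of
$K$, exactly. A number cannot in general be printed, but it can be approximated
by a dyadic multiple of the unit, which can. The algorithm described below keeps
only a bounded quantity of numbers at a time, independently of $\A$. So the set
of registers is fixed.

\subsection{Agents and Rounds}\label{sub:rounds}

An \emph{agent} is in charge of a \emph{block} of consecutive signals of $\A$,
and \emph{follows} the leftmost one. It has a unit length $u$ and a \emph{scale}
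$r\le u$, with $u/r$ a power of $2$. In coordinates of its own, it knows the line
it follows and the lines of all its equipment.

An agent works in \emph{rounds}. A round of scale $r$ lasts between $\tau r$ and
$2\tau r$, and the scale of the next round is $r$ or $r/2$. The equipment of a
round is its \emph{box}. Distances to the followed line are given below at the
opening of the round. They change by less than $r/1000$ during the round.

\begin{center}
\begin{tabular}{lcl}
\textbf{Element} & \textbf{Speed} & \textbf{Position}\\
left wall & $0$ & left of the line, at distance between $2r$ and $3r$\\
right wall & $\sigma$ & right of the line, at distance between $2r$ and $5r$\\
hand & $\sigma$ & strictly right of the line, within $r/100$\\
display, registers & $0$ & right of the left wall, within $r$ of it\\
timer, triggers & $0$ & on the path of the hand
\end{tabular}
\end{center}

The \emph{display} is a row of marks. It spells a word of labels of $\A$,
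possibly with a rule of $\A$ or with a flag \emph{doomed}. Each box has a colour.
Colours $0$ and $1$ alternate, and colour $2$ is reserved for
Section~\ref{sub:out}. Elements of a box interact only with elements of the same
colour.

A round proceeds as follows.
\begin{enumerate}
\item The program runs on the tape that goes from the left wall to the starting
point of the right wall. It prints the next box as \emph{inactive} marks. Only
the program and the next sweep act on inactive marks.
\item When the hand meets the timer, it sends a signal to the left wall, which
emits a \emph{sweep} of speed $1$.
\item The sweep turns the inactive marks into the elements they stand for, and
so opens the next round. When it activates a right wall, it drops the end of the
new tape there, and sends a signal back to the new left wall to start the
program.
\item The sweep makes the old left wall and the old hand passive as it passes
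them. It deletes the old right wall, turns back, and erases what is left of the
old box.
\end{enumerate}
If the sweep meets another event at the same point, the sweep acts first. The
tape is shorter than $9r$. By Lemma~\ref{lem:fast}, the program ends in the first
quarter of the round, and so does the erasure of the previous box.

We check that the next box, of scale $r'$, can be printed. The new left wall can
be put on or to the right of the old one, since the line does not move left and
$r'\le r$. The new hand is put strictly between the line and the old hand. This
is possible because the old hand started to the right of the line and is at
least as fast.

If the old right wall will be within $5r'$ of the line, no right wall is
printed. The sweep then gives the old one the new colour instead of deleting it,
and proceeds as in steps 3 and 4. Otherwise the new right wall is printed at a
distance between $2r'$ and $3r'$. In that case the tape ends at least $4.9\,r'$
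to the right of the line and is shorter than $18r'$. In both cases everything is
printed in the first nine tenths of the tape.

Walls, hands and timers are printed at dyadic multiples of $u$, and so are
triggers by default. As $\sigma$ is rational, the coordinates of the openings of
rounds are rational multiples of $u$.

\subsection{Tokens and Messages}\label{sub:tok}

Between two consecutive agents there is one \emph{token}. It has speed $\pm1$ and
carries a symbol from a fixed finite alphabet. The token to the right of the last
agent flies away for ever.

An active hand \emph{catches} the tokens it meets. It replaces the token by a
\emph{stamp}, a mark that records the side and the symbol. The next sweep makes
the stamp an input register of the new round, and from its position the agent
deduces the exact line of the token. The agent prints a trigger, which sends the
token back when the hand meets it near the middle of the following round. So a
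token is held for at most three rounds, and it leaves the box before the next
sweep.

No token slips through an agent. A token moving left meets the old hand if that
hand is still active, and otherwise meets the new one, which is further left. A
token moving right is parallel to the sweep. It meets the old hand if it is ahead
of the sweep, and the new hand otherwise.

A round may be \emph{closed}. Its active walls then reflect the tokens that come
from outside, and write $\sig{abort}$ on them. No token slips through here
either, because new walls lie between the old ones. An agent always ends with
four closed rounds of equal scale. In the last of them it holds no token and
catches none. This round prints nothing, and the agent \emph{dies}, or it prints
the first boxes of new agents, and the agent \emph{splits}. An \emph{arrival} is
a catch or a reflection.

An agent can send a word to a neighbour, one symbol per flight of the token. It
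can also send a number $c\rho$ to its left neighbour, as follows. The quantity
$t+x$ is constant along a leftward flight, so both agents observe the same
differences of $t+x$ between flights. With default triggers these differences are
non-zero rational multiples of the sender's unit $u$. The sender first makes
$\rho$ small, adjusting $c$. It makes two default flights, and a third one with
the trigger moved by $\rho$. Now $u$ and $\rho$ are rational combinations of the
two observed differences. The sender spells the coefficients, and $c$.

Finally, the lines of a rightward flight and of the next leftward flight are
known to both agents. Their intersection serves as a common origin. So points,
dates and lines can be sent exactly, in finitely many flights.

\subsection{The Representation Function}

In exact mode, each signal of $\A$ is also drawn, as a \emph{main signal} of the
same speed. Main signals cross everything except each other. On the order of a
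printed mark, a sweep \emph{paints} the first main signal it meets with a subset
$E$ of $S$. When main signals meet and one of them is painted with $E$, they are
replaced by unpainted main signals with the speeds in $E$. There are no main
signals in approximate mode.

An \emph{ordinary} agent has a block of one signal, displays its label, and is
neither a leader nor doomed (these are defined in the next section). A label is
represented by an ordinary agent at the start of a round. It follows the line
through $0$ and holds its right token. A rule is represented in the same way by a
leader at the date of its collision, whose display has the rule and the word of
its output. In exact mode we add at $0$ the main signal, or the collision of main
signals.

We choose the initial scale rational and so small that, in the encoding,
$r=u\le\min(1,\eps)\,d_a(x)/(100\Lambda)$. In exact mode take $\eps=1$.

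\section{Macro-Collision Resolution}\label{sec:res}

Suppose that an ordinary agent knows the next collision $c$ of its signal. That
is, it knows the point of $c$, its date $T$, and the labels of its inputs
$\xi_1,\dots,\xi_k$ from left to right. Suppose also that its own signal is
$\xi_1$, and that the next $k-1$ agents are ordinary and follow
$\xi_2,\dots,\xi_k$. The agent then becomes the \emph{leader} of $c$, and these
$k-1$ agents are its \emph{members}. Section~\ref{sec:prep} explains how this
situation is reached.

\subsection{Absorbing the Members}

The leader has its main signal painted with the output speeds of $c$. One round
later it adds the rule of $c$ to its display. Then it treats $j=2,\dots,k$ in
turn.
\begin{enumerate}
\item When it next gets its right token, it sends $\sig{doom}$. The member that
follows $\xi_j$ flags its display as doomed and returns the token.
\item The leader appends the label of $\xi_j$ to its displayed word and sends
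$\sig{die}$.
\item The member destroys this token, and dies after four closed rounds. The
signal $\xi_j$ joins the block of the leader. The token that was to the right of
the member now travels as far as the leader, and becomes its right token.
\end{enumerate}
Each change of display takes effect before the token is sent back.

\subsection{Setting the Output Agents}\label{sub:out}

At date $T$ the block of the leader becomes the set of outputs of $c$, and the
leader follows the leftmost one. After the first round that opens after $T$, it
runs four closed rounds, of scale $r$ say. The last one has colour $2$. It prints
one ordinary agent for each output, with the same unit $u$ and a common scale
$r'\le r/100$. This scale is chosen so that the outputs are at least $2\Lambda r'$
apart when the sweep starts. Each new agent but the last holds a new right token.

A new agent is \emph{born} when the sweep opens its first round. Everything it
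emits stays behind the sweep, so its tokens find the next agent already born.
The erasure of colour $2$ does not affect it. The split and the erasure are over
by date $T+30\tau r$. Until then the outputs are within $r/100$ of the followed
line.

\section{Preparing for Macro-Collision}\label{sec:prep}

The \emph{gap} between two consecutive agents is the distance between the lines
they follow. It is infinite on a side with no neighbour. From the start of a
splitting sweep, gaps are measured to the lines of the new agents. The
\emph{silence} of an agent on one side is the time since the last arrival on that
side, or since its birth if there was none.

\subsection{Shrinking and Testing Isolation}

Every agent applies the following rule, except in its closed rounds. If it reads
a catch that came at most $10\Lambda r$ after the previous catch on the same side,
it halves its scale.

At the start of each round, an ordinary agent with silence $D$ at date $t$
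records $t+D$ as a \emph{safe date} of its signal for that side.

\subsection{Checking the Participating Signals}

A \emph{forecast} of an ordinary agent consists of a point $P$, of date $T$, and
of the labels of signals $\xi_1,\dots,\xi_k$, with $k\ge2$, such that:
\begin{itemize}
\item $\xi_1$ is the signal of the agent, the speeds decrease, and all the lines
go through $P$;
\item for each $i<k$, the signals $\xi_i$ and $\xi_{i+1}$ have been adjacent at
some date;
\item $T$ is earlier than a right safe date of $\xi_k$.
\end{itemize}

Forecasts are built from right to left. Let $\alpha$ be an ordinary agent and
$\beta$ its right neighbour. The agent $\alpha$ sends $\sig{start}$. If $\beta$
is ordinary, it answers with a \emph{report}, closed by $\sig{end}$, while
$\alpha$ keeps returning the token with $\sig{next}$. The report gives the label
and line of the signal of $\beta$, its latest right safe date, and its latest
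forecast if it has one, as they were when $\sig{start}$ was read.

An agent that is not ordinary sends $\sig{abort}$, except as prescribed in
Section~\ref{sec:res}. So does an ordinary $\beta$ that gets a symbol, other than
$\sig{start}$ or $\sig{doom}$, which does not continue a report of its own. After
$\sig{end}$, $\sig{abort}$ or an unexpected symbol, $\alpha$ starts again. A
report received in full therefore comes from one agent, whose signal was adjacent
to that of $\alpha$.

If its own signal is the faster one, $\alpha$ computes the point $P$ where the two
lines meet. If $P$ is earlier than the reported safe date, $\alpha$ has a forecast
with $k=2$. Otherwise, if the reported forecast has the same point $P$, then
$\alpha$ puts its own label in front and has a forecast.

An ordinary agent becomes a leader at date $t$ if it has a forecast whose date $T$
is earlier than a left safe date of its signal, and $T-t\le u$. This completes the
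description of $\U_S$.

\subsection{Correctness}

We prove two invariants.
\begin{description}
\item[(I1)] Both gaps of an agent of scale $r$ are at least $\Lambda r$.
\item[(I2)] The blocks partition the signals present in the diagram of $\A$, and
each leader satisfied the assumptions of Section~\ref{sec:res} when it became one.
If an agent has right gap $g$ and its right neighbour is not one of its members,
then its block lies within $g/10$ of its line.
\end{description}
By (I1) the boxes of distinct agents are far apart, so they work as described.

Let $t^*$ be the supremum of the dates $t$, before the lifetime of the diagram of
$\A$, such that up to $t$ the invariants hold and $\U_S$ has finitely many
collisions. Clearly $t^*>0$. The next three lemmas are about dates before $t^*$.

\begin{lemma}\label{lem:gap}
Let $g(t)$ be the gap on one side of an agent, during its life.
\begin{enumerate}
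\item[(a)] If $t'<t$, then $g(t)\ge0.9\,g(t')-\sigma(t-t')$.
\item[(b)] An interval with no arrival on that side has length at most $3\sup g$,
the supremum being over the interval. A silence $D$ at date $t$ implies
$g(t)\ge D/4$.
\item[(c)] Two consecutive arrivals on that side are at least $\inf g$ apart, the
infimum being over the interval between them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All speeds of $\A$ are in $[0,\sigma]$. The line of the right neighbour never
moves left, even when that neighbour dies or splits. This settles the right side.
On the left, a member whose neighbour is its leader keeps that neighbour until it
dies. For any other agent, (I2) shows that all the signals on its left are at
distance at least $0.9\,g(t')$ at date $t'$. They and their descendants move at
speed at most $\sigma$.

(b) Let $G=\sup g$. Before the next arrival, the token has to cross the gap at
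most twice and to be held at most twice. If the neighbour dies in the interval,
the same bound holds for the enlarged gap, with a few more rounds of waiting: the
two tokens together cross each of its two parts at most twice. A crossing takes at
most $1.01\,G$. By (I1), the rounds involved last less than $G/1000$ each. This
gives the bound $3G$. By (a), $G\le(g(t)+\sigma D)/0.9$ during a silence $D$, so
$D\le3G$ gives $D\le4g(t)$.

(c) Between two arrivals, a token goes to the neighbour, and afterwards a token
comes back from there.
\end{proof}

\begin{lemma}\label{lem:room}
Both gaps of an agent of scale $r$ are at least $1.5\,\Lambda r$.
\end{lemma}

\begin{proof}
At birth the gaps are at least $2\Lambda r$, by the choice of the scales and by
(I1) for the leader that split. Let $g$ be a gap at date $t$. If the agent was born
after $t-20g$, Lemma~\ref{lem:gap}(a) gives $g\ge1.8\,\Lambda r-20\sigma g$, which
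is enough.

Otherwise, by Lemma~\ref{lem:gap}(a), the gap is at most $1.2\,g$ on $[t-20g,t]$.
By Lemma~\ref{lem:gap}(b) there are two consecutive arrivals in the first half of
this interval, at most $3.6\,g$ apart. Rounds last less than $g/1000$ there. So
these arrivals are catches, and they are read before $t$ and before any closed
round. Let $r_0\le1.2\,g/\Lambda$ be the scale when the second one is read. Either
$10\Lambda r_0<3.6\,g$, or the scale is halved. In both cases
$\Lambda r\le0.6\,g$ at date $t$.
\end{proof}

\begin{lemma}\label{lem:safe}
Before one of its safe dates, a signal does not collide with its neighbour on that
side. An agent that becomes a leader satisfies the assumptions of
Section~\ref{sec:res}, and its block satisfies the bound in (I2).
\end{lemma}

\begin{proof}
Let $t+D$ be a safe date recorded at date $t$, when the gap is $g\ge D/4$. The
distance from a signal to the nearest signal on one side decreases at rate at most
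$\sigma$. On the right this distance is $g$ at date $t$. So it stays at least $D/5$
until $t+D$, as long as the signal exists.

On the left the distance is at least $0.9\,g>\sigma D$ by (I2), unless the agent is
a member of its left neighbour. In that case its signal lasts until the date $T'$
of their collision. Then $g\le\sigma(T'-t)$, so $t+D<T'$. This proves the first
claim.

Now let an agent become a leader with forecast $P,\xi_1,\dots,\xi_k$. Suppose that
some $\xi_i$ ends before $T$, and take the earliest such collision. It involves
only one of the $\xi_j$, because their lines meet only at $P$. So it involves a
neighbour of $\xi_i$ that is not one of the $\xi_j$. But adjacent signals remain
adjacent until one of them ends. Hence this is the left neighbour of $\xi_1$ or the
right neighbour of $\xi_k$, and both are excluded by the safe dates. So all the
$\xi_i$ reach $P$, and for the same reason no other signal does.

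Each $\xi_i$ with $i\ge2$ was followed by an ordinary agent when it was reported.
That agent can leave this state only for the next collision of $\xi_i$, which is
the one at $P$. It cannot lead this collision, because $\xi_i$ is not the leftmost
input. So the next $k-1$ agents are as required.

Let $t+D>T$ be the right safe date of $\xi_k$ used in the forecast. Until $T$, the
block has width at most $\sigma D$, and the signal after $\xi_k$ is at least $D/5$
away from it. After $T$, the block has width at most $r/100$. This gives the bound
in (I2).
\end{proof}

\begin{lemma}\label{lem:live}
The date $t^*$ is the lifetime of the diagram of $\A$.
\end{lemma}

\begin{proof}
Suppose that it is smaller. Then $\A$ has finitely many collisions up to $t^*$, so
there are finitely many agents.

We first show that their scales are bounded below. If not, one agent halves its
scale infinitely often. By Lemma~\ref{lem:gap}(c), one of its gaps tends to $0$. So
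$\A$ has a collision $c$ at date $T=t^*$ whose inputs $\xi_1,\dots,\xi_k$ are never
gathered in one block. At date $t$, the gaps between the agents of these inputs are
at most $\sigma(T-t)$. By Lemma~\ref{lem:gap}(b), any finite number of trips of the
tokens in these gaps is completed before $T$. If $c$ had a leader, it would
therefore absorb all its members before $T$. So $c$ has no leader.

A leader that is past its own collision splits after boundedly many rounds, and by
(I1) and (I2) its block meets nothing in the meantime. So, from some date on, all
the $\xi_i$ are followed by ordinary agents. By (I1), their rounds become
arbitrarily short.

The left gap of $\xi_1$ and the right gap of $\xi_k$ are bounded below near $T$,
since $c$ has no other input. By Lemma~\ref{lem:gap}(c) there are finitely many
arrivals on these two sides before $T$. So both signals eventually get a safe date
later than $T$ on their outer side. The next report from the agent of $\xi_k$ gives
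the agent of $\xi_{k-1}$ a forecast for $c$. Each report takes finitely many trips.
By induction from right to left, the agent of $\xi_1$ gets a forecast for $c$ before
$T$. It then becomes the leader of $c$, a contradiction.

So the scales are bounded below, and by (I1) so are the gaps. There are finitely
many rounds and flights up to $t^*$, hence finitely many collisions. By
Lemmas~\ref{lem:room} and~\ref{lem:gap}(a), (I1) holds at $t^*$ and slightly after.

Two signals in different blocks cannot meet while (I1) holds. For a leader and its
living member, a meeting would make their gap vanish. In all other cases it is
excluded by the bound in (I2). So each collision of $\A$ takes place inside the
block of its leader. With Lemma~\ref{lem:safe}, (I2) also extends beyond $t^*$.
This contradicts the definition of $t^*$.
\end{proof}

\subsection{Decoding}

A box is \emph{complete} while both its walls exist with its colour. It is
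\emph{valid} if it is complete and not inside another complete box. Boxes of one
colour are disjoint, and a left wall appears before and disappears after its right
wall. So the walls are matched by reading the symbols of each colour in order.

Every agent has exactly one valid box, and the display of this box is intact. The
only exception is that the box of colour $2$ stands for all the new agents until
the splitting sweep reaches its right wall. During that time no new agent becomes a
leader or a member. Indeed the outputs diverge, so this would need a report across
an outer gap, which takes longer than the split.

By Lemma~\ref{lem:fast}, the number of signals inside a valid box is bounded in
terms of $\A$ and the representation function. The same holds between two
consecutive valid boxes. There one finds only a token, main signals of neighbouring
blocks, and the remains of boundedly many boxes being erased. So a local function
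can read any bounded number of valid displays on each side. In doing so it treats a
collision as its outgoing signals.

\paragraph{Exact mode.}
A collision between main signals is decoded as the rule in the nearest valid
display on its left. A point with no main signal is decoded as $\oslash$.

To decode a main signal of speed $s$, go through the valid displays on its left,
starting from the nearest. A display without a rule \emph{offers} its word. A
display with a rule offers the input of the rule if the first main signal on its
right is painted, and the output otherwise. The result is the first offered label
of speed $s$.

The agent in charge of the signal offers the right label. By (I1) and (I2), any
display met before its own belongs to a member for the same collision. Such a
display offers only a label of another speed. So the result is correct, and it is
found after boundedly many displays.

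\paragraph{Approximate mode.}
The left wall of a valid box is decoded as its displayed word, with one exception.
A doomed display is skipped if the previous valid display, which is that of its
leader, ends with the same label. The labels in the input of a rule are distinct,
so each signal is decoded exactly once.

Let $\tilde t(c)$ be the date at which the splitting sweep for $c$ reaches the
right wall, and let $\tilde t(c)=0$ for an initial collision. The inputs of $c$ are
decoded before this date, and its outputs from then on. We have
$\tilde t(c)\le t(c)+30\tau r$, and the outputs meet nothing before that bound. If
the lifetime comes first, take this bound as $\tilde t(c)$. A leader appears at
most $u$ before its collision, so every letter is decoded within $5u\le\eps d$ of
its line. Also $30\tau r\le\eps d$. With Lemma~\ref{lem:live}, we have proved the
following.

\begin{lemma}\label{lem:main}
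The machine $\U_S$ simulates every machine with speeds in $S$. It approximately
simulates, on all configurations, every machine with speeds in $K\cap[0,\sigma]$.
\end{lemma}

\subsection{Arbitrary Speeds}

Let $\U_0$ be the machine $\U_S$ for $S=\{0,\sigma\}$. Its speeds $-1,0,\sigma,1$
are rational.

\begin{lemma}\label{lem:real}
The machine $\U_0$ approximately simulates every signal machine on rational
configurations.
\end{lemma}

\begin{proof}
Bring the speeds of $\A$ into $[0,\sigma]$ by a change of frame, and let $F$ be the
field they generate. Only the handling of numbers has to be changed.

List the signs of all integer polynomials in these speeds as a sequence of bits
$b_1,b_2,\dots$. The representation function puts $u\sum_m b_m4^{-m}$ in one more
register, which is passed on to all later rounds and agents. Any bit can be read by
multiplications by $4$, comparisons and subtractions. So the discrete memory can
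compute exactly in the ordered field $F$.

A number is now $cu$ with $c\in F$, stored as a word. It is sent by two default
flights, which give the unit of the sender, and by spelling $c$. No trigger is
moved. The initial positions, the units and the speeds of $\U_0$ are rational, so
every stamp is at a rational multiple of the unit of its reader. The reader finds
this multiple by trying all rationals in turn. Hence the agents know all lines
exactly, as before, and the rest of the proof is unchanged.
\end{proof}

\section{Limits of Simulation}\label{sec:lim}

\subsection{An Extra Speed May Be Needed}

\begin{proposition}\label{pr:three}
If $|S|=3$, no machine with speeds in $S$ is $S$-universal.
\end{proposition}

The idea is that the escort running ahead of an extreme-speed signal cannot detect
whether that signal goes exactly through a crossing. The count of such events must
then be carried by a single label of the simulator.

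\begin{proof}
Let $S=\{v_1<v_2<v_3\}$, and suppose that $\U$ is such a machine. Use the
coordinates
\[
p=\frac{v_3t-x}{v_3-v_2},\qquad q=\frac{x-v_1t}{v_2-v_1},
\]
and call $q$ the \emph{height}. Signals of speeds $v_1$, $v_2$, $v_3$ are
respectively \emph{horizontal}, \emph{diagonal} of slope $1$, and \emph{vertical}.
Neither coordinate decreases along a signal. Moving an initial point towards
smaller $x$ increases $p$ and decreases $q$.

Every collision involves a non-horizontal signal and a non-vertical one. By
induction, the non-horizontal signals stay on or above the diagonal through the
initial point of smallest $x$. So a diagram of infinite lifetime has finitely many
collisions below any given height.

\emph{The simulated machine.} Let $k$ exceed the number of labels of $\U$. The
machine $\A$ has horizontal labels $\sig h_0,\dots,\sig h_k$, a diagonal label
$\sig a$, and vertical labels $\sig b,\sig o,\sig y,\sig y_0,\dots,\sig y_k$. Its
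rules are
\[
\{\sig h_j,\sig a,\sig b\}\to\{\sig h_{j+1},\sig a,\sig b\}\quad(j<k),
\qquad
\{\sig h_j,\sig y\}\to\{\sig h_j,\sig y_j\},
\]
and in all other cases the output equals the input. All its diagrams have infinite
lifetime. Fix a simulation of $\A$ by $\U$, whose local function reads $N$ symbols
on each side.

Put $\sig h_0$ at $x=0$. For $1\le i\le k$, \emph{pair} $i$ consists of an $\sig a$
at $-x_i$ and a $\sig b$ further left, placed so that they meet at height $0$. Each
of the two has a companion $\sig o$, so close that it is its nearest neighbour. The
distances $x_k\gg x_{k-1}\gg\dots\gg x_1>0$ are chosen below, in this order. Call
this configuration $a_k$.

For $1\le j<k$, obtain $a_j$ from $a_k$ by moving the pairs $j+1,\dots,k$ slightly
to the right. This raises their meeting points by some $\eta>0$, and translates
their encodings without changing them. In the diagram of $a_j$, the horizontal
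signal ends up with label $\sig h_j$.

\emph{Claim.} The choices can be made so that the following sequence is the same
for all $j$: the labels of the horizontal signals of $\U$ that have negative height
and go on for ever, ordered by height.

We compare $a_j$ with $a_k$. Call the pairs $j+1,\dots,k$ \emph{outer}, and the
rest \emph{inner}. Consider the diagram of $\U$ on the encoding of the outer pairs
alone, not moved. Choose $\gamma>0$ so that it has no initial point, collision or
horizontal signal with height in $[-\gamma,0)$. Choose $\delta\le\gamma/2$ smaller
than the distances between the signals that cross height $-\gamma$. Take
$\eta\le\gamma/2$ small. Then take $x_j$ so small that the inner encoding lies
above height $-\delta$, and that its non-horizontal signals reach height $0$ at
values of $p$ smaller than those of the outer encoding, moved or not.

Below height $-\delta$ there is only the outer diagram. It gives the same sequence
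of horizontal labels for $a_j$ and $a_k$. Now consider the band $-\delta\le q<0$.
In both cases the inner part sends the same horizontal signals along it, and the
same sequence of vertical and diagonal signals enters it from below.

Consecutive entry points are at least $\delta$ apart. For a diagonal followed by a
vertical, this holds because they do not meet below height $0$. In the other cases
their distance is at least what it was at height $-\gamma$ of the outer diagram.

The non-horizontal signals that descend from an entry point $(p_e,-\delta)$ stay in
the triangle
\[
p_e\le p\le p_e+q+\delta,\qquad q<0 .
\]
These triangles are disjoint, and they communicate only by horizontal signals. What
a triangle emits depends only on the label entering from below and on the labels and
heights of the horizontal signals it receives. By induction on the triangles, the
same horizontal signals leave the band for $a_j$ and for $a_k$. This proves the
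claim.

\emph{Reading the count.} For each $j$, a horizontal signal of $\U$ goes on for ever
at height $0$, since $\sig h_j$ is decoded there. By the choice of $k$, two indices
$j\ne j'$ give it the same label. So the two sequences agree up to height $0$
included.

Take $p_0$ so large that, in both diagrams, all initial points and all
non-horizontal signals below height $1$ have $p<p_0-1$. Add to both configurations
$2N+1$ equally spaced signals $\sig y$, whose encoding lies in a strip
$p_0\le p\le p_0+W$. The horizontal signals that enter the strip below height $1$
are finitely many and do not depend on $W$. Choose $W$ much smaller than $1$, than
the differences between their heights, and than their height above the new initial
points.

The non-vertical signals caused by a horizontal signal entering at height $q$ stay
on or below the diagonal through its entry point. So they have left the strip by
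height $q+W$. In the same way, those caused by the encoding of the $\sig y$ have left
before the first horizontal signal enters. Hence the vertical signals in the strip
after each horizontal signal depend only on those before it and on its label.

Therefore, at a date when the strip is crossed just above height $W$, it has the same
content in the two diagrams. It then contains the $2N+1$ simulated signals, each on a
signal of $\U$. The local function sees the same symbols around the middle one. But
it must return $\sig y_j$ in one diagram and $\sig y_{j'}$ in the other, a
contradiction.
\end{proof}

\subsection{The Field of Speeds}

\begin{proposition}\label{pr:field}
Let $L$ be the field generated by the speeds of $\U$. Let $v_1<v_2<v_3$ and
$\omega=(v_3-v_2)/(v_2-v_1)$. If $\U$ approximately simulates, on all configurations,
every machine with speeds in $\{v_1,v_2,v_3\}$, then $\omega\in L$.
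\end{proposition}

\begin{proof}
Let $\A$ have labels $\sig f_i$ and $\sig o_i$ of speed $v_i$, for $i=1,2,3$, and one
more label $\sig z$. The rule for $\{\sig f_1,\sig f_2,\sig f_3\}$ has output
$\{\sig z\}$. In all other rules the output equals the input.

For large $X$ and $Y$, put $\sig f_3$ at $-X$, $\sig f_2$ at $0$ and $\sig f_1$ at
$Y$, with $\sig o_i$ at distance $1$ to the right of $\sig f_i$. The lifetime is
infinite. The label $\sig z$ appears if and only if $X=\omega Y$, in any frame.

Fix an approximate simulation with $\eps=1$. The points of the encoding have the form
$-X+\theta$, $\theta$ or $Y+\theta$, where $\theta$ ranges over a finite set that does
not depend on $X$ and $Y$. Let $V$ be the $L$-vector space spanned by this set. It is
countable.

Suppose that $\omega\notin L$. Choose $Y$ so that $(b\omega+b')Y\notin V$ for all
$(b,b')\in L^2\setminus\{(0,0)\}$. This excludes only countably many values. For
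$X=\omega Y$, the letter $\sig z$ is decoded after finitely many collisions of $\U$.

The coordinates of these collisions are $L$-linear in the initial positions. So the
successive words of symbols of $\U$, up to that date, are determined by the signs of
finitely many expressions $bX+b'Y+v$, with $b,b'\in L$ and $v\in V$. By the choice of
$Y$, those that vanish have $b=b'=0$. Hence a small change of $X$ preserves all the
signs, and $\sig z$ is still decoded. But $\sig z$ no longer appears in the diagram of
$\A$, a contradiction.
\end{proof}

\subsection{Exact Dates}

A decoded word can change only at a collision date of the simulator. So the next
result shows that Definition~\ref{def:approx} cannot require $\tilde t(c)=t(c)$, even
for rational machines and whatever the encoding.

\begin{proposition}\label{pr:dates}
For every machine $\U$ there is a diagram of a rational machine, on a rational
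configuration, with the following property. In no frame are all its collision dates
among those of a single diagram of $\U$.
\end{proposition}

\begin{proof}
Let $R$ be the ring generated by the speeds of $\U$ and the inverses of their non-zero
differences. By induction, the collision dates of a diagram of $\U$ lie in the
$R$-module $M$ generated by its initial positions. The ring $R$ is finitely generated.
So it is Noetherian, and its quotient by a maximal ideal is a finite field. The
characteristic $m$ of this field is a prime that is not invertible in $R$.

Let a signal bounce at speeds $\pm(m+1)/(m-1)$ between a signal of speed $0$ on its
left and a signal of speed $-1$ on its right. Each round trip divides the distance
between these two by $m$. In any frame, the round trips last $\theta m^{-j}$,
$j=0,1,\dots$, for some $\theta>0$. If all these durations were in $M$, the submodule
they generate would be finitely generated. Then $\theta m^{-j-1}\in R\,\theta m^{-j}$
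for some $j$, so $1/m\in R$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

The construction and the lower bounds give the following two theorems.

\begin{theorem}\label{th:exact}
For every finite set $S$ of at least two real numbers, there is an $S$-universal signal
machine with $|S|+2$ speeds. If $|S|=3$, every $S$-universal machine has at least
$|S|+1$ speeds.
\end{theorem}

\begin{proof}
A change of frame sends $\min S$ to $0$ and $\max S$ to $\sigma$. Apply
Lemma~\ref{lem:main} and undo the change of frame. An $S$-universal machine has all
the speeds of $S$, so the lower bound follows from Proposition~\ref{pr:three}.
\end{proof}

\begin{theorem}\label{th:single}
One signal machine, with four rational speeds, approximately simulates
\begin{enumerate}
\item every rational signal machine on all configurations, and
\item every signal machine on all rational configurations.
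\end{enumerate}
Let $K$ be a subfield of $\R$. Some machine approximately simulates, on all
configurations, every machine with speeds in $K$ if and only if $K$ is finitely
generated. This machine can then be taken with speeds in $K$. In particular, no machine
approximately simulates all signal machines on all configurations.
\end{theorem}

\begin{proof}
Suppose that $K$ is finitely generated. Multiply its generators by non-zero rationals to
bring them into $[0,\sigma]$, and add $0$ and $\sigma$ to form $S$. A rational change of
frame brings the speeds of any machine with speeds in $K$ into $K\cap[0,\sigma]$. So
$\U_S$ is a common simulator by Lemma~\ref{lem:main}. For $K=\Q$ this machine is $\U_0$,
which gives item~1. Item~2 is Lemma~\ref{lem:real}.

Conversely, let $\U$ be a common simulator. Apply Proposition~\ref{pr:field} to the
speeds $0$, $1$ and $1+\omega$, for every positive $\omega\in K$. It shows that $K$ is
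contained in the field generated by the speeds of $\U$. A subfield of a finitely
generated field is finitely generated.
\end{proof}

As in \cite{AGC10}, the simulations stop at the first accumulation of the simulated
machine. Unlike the construction of \cite{AGC10}, ours has not been implemented, and no
attempt was made to limit the number of labels.

The least number of speeds of an $S$-universal machine remains open within an additive
constant of two. For $|S|=3$ it is $4$ or $5$. The proof of Proposition~\ref{pr:three}
relies on there being only one intermediate speed, and we do not know whether $S$ itself
can suffice when $|S|\ge4$. We also do not know whether three speeds are enough in
Theorem~\ref{th:single}.

\end{document}
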